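\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Force Distribution for the Force Network Ensemble on the Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution $P(f)$ of contact forces in the force network ensemble has been known in closed form only for packings of a few grains. We compute it for the frictionless triangular lattice, first on infinitely long strips of any width, and then on the infinite lattice under isotropic pressure. Force networks are mapped onto the world lines of a one-dimensional gas, which is solved by a nested Bethe ansatz. The central step is an identity that writes the overlap of two such wave functions as a single determinant. For the infinite lattice, $P(f)$ is the second derivative of a Fredholm determinant whose kernel is built from one confluent hypergeometric function. In units of the mean force, $P(f)=\frac13+\frac{41}{54}f-\frac{47}{216}f^2-\dots$ for small forces and $\ln P(f)=-\frac49f^2-\frac23f+O(\ln f)$ for large ones. The determinant formula is algebraic. The choice of Bethe roots and the thermodynamic limit rest on the customary assumptions of the Bethe ansatz, and we test the outcome against two independent exact results.
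\end{abstract}

\maketitle

\section{Introduction}

A static pile of grains carries its load very unevenly, and the simplest measure of this is the probability density $P(f)$ of the contact forces. When a packing has more contacts than force balance can determine, a natural model keeps the contacts fixed and gives the same weight to every repulsive, balanced set of forces. This is the force network ensemble of Snoeijer {\em et al.}~\cite{PRL,PRE}. It reproduces the finite $P(0)$, the peak and the broad tail of real packings~\cite{review}.

Exact expressions for $P(f)$ have remained confined to very small systems. Reference~\cite{PRE} showed that $P(f)$ is piecewise polynomial and gave a recursion for its coefficients. The number of terms grows exponentially, however, and the largest triangular packing solved there has nine grains. Larger lattices have been sampled by Monte Carlo methods~\cite{tighe05}. Van Eerd {\em et al.}~\cite{eerd} found a Gaussian tail, and noticed that $P(f)\simeq\frac13+\frac34f$ at small $f$, which led them to suspect that an analytic expression exists. The Gaussian tail was later explained by an approximate maximum-entropy calculation~\cite{tighe08}.

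The same polytope occurs in other fields. Its points are Villain's hexagonal domain-wall networks~\cite{villain}, and the honeycombs or hives of Knutson and Tao~\cite{KT}, whose entropy is under active study~\cite{NS,NV}. Networks with integer forces correspond to tilings by squares and triangles~\cite{puzzles}, for which Widom found a Bethe ansatz~\cite{widom} and Kalugin obtained the exact entropy~\cite{kalugin}. Nienhuis has discussed the Bethe ansatz for the hexagon tilings themselves, with disk packings among the motivations~\cite{nienhuis}. Integrability is thus not new. The distribution $P(f)$ is a correlation function, however, and does not follow from the entropy. To our knowledge it has not been calculated.

In this paper we calculate it. For the infinite triangular lattice under isotropic pressure, with $\langle f\rangle=1$, the result is
\begin{equation}\label{main}
P(f)=\frac{d^2}{df^2}\,\det(1-K)_{[0,f]}\,,
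\end{equation}
where the Fredholm determinant on the interval $[0,f]$ has the kernel
\begin{align}
K(s,t)&=\frac23\,{\rm Re}\,\frac{u(s)u'(t)-u'(s)u(t)}{s-t}+\frac13\,h(s)h(t),\label{kernel}\\
u(s)&=s\,e^{-i\sqrt3\,s}\,{}_1F_1\!\left(\tfrac56;2;2i\sqrt3\,s\right),\qquad
h(s)=\frac2s\,{\rm Re}\!\left[e^{-i\pi/3}u(s)\right].\label{uh}
\end{align}

The derivation has the status usual for Bethe-ansatz solutions. The determinant formula for strips is an identity, which we derive in full for any Bethe state with distinct roots. Two further steps are standard assumptions, which we do not prove:
{\em (i)} the leading eigenstate is the Bethe state that continues the free-fermion ground state;
{\em (ii)} for wide strips its roots condense on arcs, so that sums over roots become integrals with integrable densities.

After defining the ensemble, we map it onto world lines in Sec.~\ref{sec.lines} and solve the narrowest strip directly. Section~\ref{sec.general} treats strips of arbitrary width. In Sec.~\ref{sec.infinite} we obtain Eq.~(\ref{main}), test it, and work out its limits for small and large forces. The overlap identity is proved in the Appendix.

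\subsection{Definition of the ensemble}

We consider equal frictionless disks on a triangular lattice with horizontal rows. Every contact carries a force $f\geq0$, the forces balance on every grain, and all such networks have the same weight.

A {\em strip} consists of $n$ very long rows and is periodic in the transverse direction. The contacts between two adjacent rows form a zigzag. Read from left to right, they are alternately descending and ascending. A shortest closed path around the strip uses $a\geq1$ descending and $b=n-a\geq1$ ascending contacts. The ordinary periodic boundary has $a=b$.

The force transmitted through a cross section is horizontal and has a fixed magnitude $\Lambda$. We also fix the total transverse load, and let the number of grains fluctuate with a fugacity $g$. For a long strip this is equivalent to fixing that number, and $g$ simply tunes the mean force $\langle f_d\rangle$ on the diagonal contacts. Throughout, $P(f)$ and $\langle f\rangle$ refer to the horizontal contacts. For $a=b$, a vertical cut gives
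\begin{equation}\label{load}
\Lambda=n\left(\langle f\rangle+\tfrac12\langle f_d\rangle\right).
\end{equation}

\section{Force networks as world lines}\label{sec.lines}

\subsection{The transfer operator}

Labeling the six contacts of a grain by compass directions, force balance reads
\begin{equation}\label{balance}
f_{NW}+f_{NE}=f_{SW}+f_{SE},\qquad
f_E=f_W+\tfrac12\left(f_{NW}+f_{SW}-f_{NE}-f_{SE}\right).
\end{equation}
We represent each zigzag by a particle. A descending contact with force $f$ makes the particle move with velocity $+\frac12$ (state $R$) during a time $f$. An ascending contact does the same with velocity $-\frac12$ (state $L$).

Suppose that the two particles enclosing a row pass the contact $W$ of a grain at the same time, a distance $f_W$ apart. By Eq.~(\ref{balance}) they then pass the contact $E$ at the same time, a distance $f_E$ apart. Each horizontal contact is therefore an {\em event} in which two approaching neighbors both reverse, $RL\to LR$, and {\em its force is their distance at that moment}. This is the reciprocal tiling of Ref.~\cite{tighe08}, with one direction read as time. The $n$ particles live on a ring of length $\Lambda$, with $a$ of them in state $R$. Positivity of the forces means that they never cross.

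Given the initial state, the forces are linear functions of the event times $\tau_k$, one per grain. The flat measure is thus $\prod_k g\,d\tau_k$. A state consists of positions $x_1<\dots<x_n<x_1+\Lambda$ and a word $w$ in the letters $R$ and $L$. Its total weight evolves according to $\partial_\tau\psi=H\psi$, with
\begin{equation}\label{H}
(H\psi)_w=-\frac12\sum_m\sigma_m\partial_m\psi_w+g\sum_{m:\,w_mw_{m+1}=LR}\psi_{w^{(m)}}.
\end{equation}
Here $\sigma_m=+1$ for $R$ and $-1$ for $L$, the index $m$ is cyclic, and $w^{(m)}$ is $w$ with the letters $m$ and $m+1$ exchanged. No weight enters from zero separation, so $\psi_w=0$ when a pair $LR$ coincides.

In the middle of a long strip, the past and the future of a state are weighted by the positive right and left eigenfunctions $\psi$ and $\phi$ of $H$. Reversing both space and time shows that $\phi_w(x_1,\dots,x_n)=\psi_{w_n\cdots w_1}(-x_n,\dots,-x_1)$.

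To obtain $P(f)$, cut the ring in the gap where an event takes place. The event then turns a word $LvR$ into $RvL$, and its force is $f=\Lambda-(x_n-x_1)$. Define
\begin{equation}\label{M}
M(\lambda)=\sum_v\int_{0<x_1<\dots<x_n<\lambda}\phi_{RvL}\,\psi_{LvR}\;d^nx .
\end{equation}
The integrand is translation invariant. A configuration with force $f$ can be translated over a range $(f-\ell)_+=\max(f-\ell,0)$ within an interval of length $\Lambda-\ell$. Hence
\begin{equation}\label{W}
W(\ell)\equiv\frac{M(\Lambda-\ell)}{M(\Lambda)}=\frac{\langle(f-\ell)_+\rangle}{\langle f\rangle},\qquad
P(f)=\langle f\rangle\,W''(f),\qquad \langle f\rangle=-\frac1{W'(0)} .
\end{equation}

\subsection{Two rows}

For $a=b=1$ the state is the length $r$ of the gap that is closing, and $H\psi(r)=\psi'(r)+g\psi(\Lambda-r)$ with $\psi(\Lambda)=0$. The positive eigenfunction is $\psi=\sin k(\Lambda-r)$, where $k=g\sin k\Lambda$ and $0<k\Lambda<\pi$. (For $g\Lambda<1$, $k$ is imaginary.) Since $\phi(r)=\psi(\Lambda-r)$, we find
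\begin{equation}\label{tworows}
P(f)\propto\sin^2k(\Lambda-f),\qquad 0<f<\Lambda .
\end{equation}

\section{General formulation for strips of arbitrary width}\label{sec.general}

The result for general $n$ involves roots $p_1,\dots,p_n$ and $\mu_1,\dots,\mu_a$ of the Bethe equations
\begin{equation}\label{bethe}
e^{\Lambda p_i}\prod_{j}(p_i-\mu_j)=(-1)^{n-1}g^a,\qquad
\prod_{i}(p_i-\mu_j)=(-1)^{a-1}g^n .
\end{equation}
We write $Q_p(z)=\prod_i(z-p_i)$ and $Q_\mu(z)=\prod_j(z-\mu_j)$, and define
\begin{equation}
F=\Lambda+Q_\mu'/Q_\mu,\qquad G=Q_p'/Q_p .
\end{equation}
For each $t$, let $\xi_i$, $\eta_j$ and $\gamma$ solve the $n+a+1$ linear equations
\begin{equation}\label{linear}
F(p_i)\,\xi_i=V(p_i)+e^{tp_i},\qquad G(\mu_j)\,\eta_j=X(\mu_j),\qquad \sum_i\xi_i=\sum_j\eta_j,
\end{equation}
where
\begin{equation}
X(z)=\gamma+\sum_i\frac{\xi_i}{z-p_i},\qquad V(z)=\sum_j\frac{\eta_j}{z-\mu_j}.
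\end{equation}
These are the linearized Bethe equations with a source and one extra constraint. We will show that, for $0\leq\ell\leq\Lambda$,
\begin{equation}\label{strip}
W(\ell)=\det(1-K)_{[0,\ell]},\qquad K(s,t)=\sum_ie^{-sp_i}\,\xi_i(t).
\end{equation}
The kernel has rank at most $n$, so this is an $n\times n$ determinant. Readers who only need the infinite lattice can continue with Sec.~\ref{sec.infinite}.

\subsection{Eigenfunctions}

Let $r_1<\dots<r_a$ be the places of the letters $R$ in $w$, and define the $a\times a$ determinants
\begin{equation}\label{AB}
A_w(z)=\det_{j,l}\Big[\prod_{m>r_l}\frac{z_m-\mu_j}{g}\Big],\qquad
B_w(z)=\det_{j,l}\Big[\prod_{m<r_l}\frac{z_m-\mu_j}{g}\Big].
\end{equation}
The nested ansatz~\cite{yang} then takes the form
\begin{equation}\label{ansatz}
\psi_w=A_w(\partial)\det[e^{p_ix_m}],\qquad \phi_w=B_w(-\partial)\det[e^{-p_ix_m}].
\end{equation}
It suffices to verify $\psi$, which we do for each plane wave $e^{\sum z_mx_m}$, with $z$ a permutation of $p$.

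{\em Eigenvalue equation} -- The entries $\chi_j(r)=\prod_{m>r}(z_m-\mu_j)/g$ obey $(z_r-\mu_j)\chi_j(r)=g\chi_j(r-1)$. The second Bethe equation says that $\chi_j(0)=(-1)^{a-1}\chi_j(n)$. Thus $(\sum_lz_{r_l}-\sum_j\mu_j)A_w$ equals $g$ times the sum of the amplitudes in which one $R$ has moved one place to the left, cyclically. Moves onto another $R$ give zero. This is the last term of Eq.~(\ref{H}), so $H\psi=(\frac12\sum p_i-\sum\mu_j)\psi$.

{\em Contact condition} -- The amplitude $A_w$ is symmetric in $z_m$ and $z_{m+1}$ unless $w_mw_{m+1}=RL$. For $LL$ and $LR$ every entry is symmetric. For $RR$ this is true after subtracting $z_{m+1}/g$ times the column with $r=m+1$ from the column with $r=m$. In all these cases $\psi_w$ is antisymmetric in $x_m$ and $x_{m+1}$, and vanishes at contact.

{\em Periodicity} -- Moving the first letter and the variable $z_1$ to the end multiplies $A_w$ by $\prod_j(z_1-\mu_j)/g$. For a letter $L$ this is immediate, and for $R$ it follows from the value of $\chi_j(0)$. Taking the particle around the ring also gives a factor $(-1)^{n-1}e^{\Lambda z_1}$. The product of these factors is one by the first Bethe equation.

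For $g\to\infty$ the Bethe equations have the solution
\begin{equation}
p_m=\frac{2\pi i}{\Lambda}\Big(m-\frac{n+1}2\Big),\qquad
\mu_j\simeq-g\exp\Big[\frac{2\pi i}{n}\Big(j-\frac{a+1}{2}\Big)\Big].
\end{equation}
Both determinants in $\psi$ are then nodeless free-fermion ground states. The leading eigenvalue of a positive evolution is not crossed by other levels, and we follow this solution to finite $g$. This is assumption {\em (i)}.

\subsection{Calculation of $P(f)$}

In the Appendix we carry out the sum and all integrals in Eq.~(\ref{M}). Up to a factor independent of $\lambda$,
\begin{equation}\label{Mdet}
M(\lambda)\propto e^{\lambda\sum p_i}\det\Big[\,e^{-\lambda z}z^m\big|_{m<n}\ ;\ z^m\big|_{m\leq a}\ ;\ Q_\mu^2\,z^m\big|_{m<b-1}\Big].
\end{equation}
The $2n$ listed functions, with $m\geq0$, label the columns. The rows contain their values and first derivatives at $p_1,\dots,p_n$. For two rows and $p=\pm ik$ this gives $M\propto\lambda^2-k^{-2}\sin^2k\lambda$, in agreement with Eq.~(\ref{tworows}).

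Divide all the functions by $Q_\mu$. The last $n$ of them then span a space ${\cal U}$ of rational functions $y$ with three properties. They have at most simple poles, located at the $\mu_j$. They grow at most as $z^{n-2}$. Their polynomial part takes the same value at all $\mu_j$. The first two properties mean that
\begin{equation}
y(z)=Q_p(z)\Big[\sum_i\frac{\xi_i}{z-p_i}-\sum_j\frac{\eta_j}{z-\mu_j}\Big],\qquad \sum_i\xi_i=\sum_j\eta_j .
\end{equation}
By Eq.~(\ref{bethe}), $Q_p(\mu_j)=q$ does not depend on $j$. When the pole terms $-q\eta_k/(z-\mu_k)$ are subtracted from $y$, the terms that couple different $\mu_j$ therefore cancel. The polynomial part at $\mu_j$ is $q[\sum_i\xi_i/(\mu_j-p_i)-G(\mu_j)\eta_j]$. Calling its common value $-q\gamma$, we see that ${\cal U}$ is the solution space of the last two equations in~(\ref{linear}).

Next we use the first $n$ columns to eliminate the rows of values. This block has a determinant proportional to $e^{-\lambda\sum p_i}$, which cancels the prefactor. What remains is the determinant of the map that sends $y\in{\cal U}$ to the derivatives at the $p_i$ of
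\begin{equation}
y(z)-e^{-\lambda z}J(z)/Q_\mu(z),
\end{equation}
where $J$ is the polynomial of degree less than $n$ that makes this difference vanish at all $p_i$. Put $\lambda=\Lambda-\ell$. The first Bethe equation shows that $J(p_i)$ is a constant times $e^{-\ell p_i}y(p_i)$, and Lagrange interpolation gives
\begin{equation}
\frac{e^{-\lambda p_i}}{Q_\mu(p_i)}\,J(z)=Q_p(z)\sum_k\frac{e^{\ell(p_i-p_k)}\xi_k}{z-p_k}.
\end{equation}
The derivative at $p_i$, divided by $Q_p'(p_i)$, is then
\begin{equation}
[F(p_i)-\ell]\,\xi_i-V(p_i)-\sum_{k\neq i}\frac{e^{\ell(p_i-p_k)}-1}{p_i-p_k}\,\xi_k
=F(p_i)\xi_i-V(p_i)-\int_0^\ell dt\,e^{tp_i}\sum_ke^{-tp_k}\xi_k .
\end{equation}
At $\ell=0$ this is the map that is inverted in Eq.~(\ref{linear}), and it is invertible because $M(\Lambda)\neq0$. Dividing by its determinant and using $\det(1-{\sf AB})=\det(1-{\sf BA})$ gives Eq.~(\ref{strip}).

\section{Exact results for the infinite lattice}\label{sec.infinite}

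\subsection{Distribution of the roots}

We now take $a=b$ and let $n\to\infty$ at fixed $\Lambda/n$, using assumption {\em (ii)}. At large $g$ the $p_i$ fill a segment $\Gamma_p$ of the imaginary axis, and the $\mu_j$ fill an arc $\Gamma_\mu$ to its left, which shrinks as $g$ is lowered. Following the method of Kalugin~\cite{kalugin}, we consider the moment at which the two curves share their end points $\pm i\kappa$ and enclose a lens. This will turn out to be the isotropic state.

By Eq.~(\ref{bethe}), neighboring roots are separated by $2\pi i/F(p)$ and $2\pi i/G(\mu)$. A sum $\sum_i\varphi(p_i)/[F(p_i)(z-p_i)]$ thus becomes a Cauchy integral that jumps by $\varphi$ across $\Gamma_p$, and likewise for the $\mu_j$. We write $[\,\cdot\,]$ for the value outside the lens minus the value inside. The pair $(X,Y)=(G,F)$ then obeys
\begin{equation}\label{jumps}
[X]=Y\ \text{ on }\Gamma_p,\qquad [Y]=X\ \text{ on }\Gamma_\mu,
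\end{equation}
and has no other jumps.

Outside the lens define $\theta(z)=\frac13\arctan(\kappa/z)$, with $\theta(\infty)=0$. For any constant $\delta$, Eq.~(\ref{jumps}) is solved by
\begin{equation}\label{basic}
X=\sin(\theta+\delta),\qquad Y=\cos(\theta+\delta-\pi/6),
\end{equation}
where $X$ is continued into the lens through $\Gamma_\mu$, and $Y$ through $\Gamma_p$. Indeed, the continuation of $\theta$ through $\Gamma_p$ exceeds that through $\Gamma_\mu$ by $\pi/3$. Both conditions then follow from $\sin x-\sin(x-\pi/3)=\cos(x-\pi/6)$ and $\cos(x-\pi/6)-\cos(x+\pi/6)=\sin x$.

Since $G(\infty)=0$ and $F(\infty)=\Lambda$, we take
\begin{equation}\label{density}
G=\frac{2\Lambda}{\sqrt3}\sin\theta,\qquad F=\frac{2\Lambda}{\sqrt3}\cos(\theta-\pi/6).
\end{equation}
On $\Gamma_p$ we have ${\rm Re}\,\theta=\pi/6$, so $F$ is positive, as a density of roots must be. The potential ${\rm Re}\int G\,dz$ increases along $\Gamma_p$ toward its ends. Its level line through $\pm i\kappa$ therefore surrounds $\Gamma_p$, and the left half of this line is $\Gamma_\mu$. The $1/z$ terms of $G$ and $F$ count the roots, and give $n=2\Lambda\kappa/(3\sqrt3)$ and $a=n/2$. The constants of integration fix only $g$ and a common shift of all roots, which does not affect $W$. We choose the unit of force such that $\Lambda=3n/2$. Then $\kappa=\sqrt3$ and $\theta\simeq1/(\sqrt3z)$ at large $z$.

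\subsection{The kernel}

By Eq.~(\ref{linear}), the functions $X$ and $Y=V+e^{tz}$ also obey Eq.~(\ref{jumps}). Expand them in the solutions with $\delta=0$ and $\delta=\pi/2$,
\begin{equation}
X=\alpha\sin\theta+\beta\cos\theta,\qquad Y=\alpha\cos(\theta-\pi/6)-\beta\sin(\theta-\pi/6).
\end{equation}
The coefficients $\alpha(z)$ and $\beta(z)$ have no jumps, so they can be singular only at $\pm i\kappa$. Already at finite $n$, Eq.~(\ref{linear}) states that $XF-YG$ has no poles. Its limit is $\Lambda\beta$, so $\beta$ is entire. A pole of $\alpha$ would give $X$ a singularity at least as strong as $|z\mp i\kappa|^{-7/6}$, which is not integrable. Hence $\alpha$ is entire as well.

At infinity $X\to\gamma$ and $Y-e^{tz}\to0$. This means that $\alpha-\frac2{\sqrt3}e^{tz}\cos\theta\to-\gamma/\sqrt3$ and $\beta+\frac2{\sqrt3}e^{tz}\sin\theta\to\gamma$, and Cauchy's formula then determines $\alpha$ and $\beta$. We write $\theta_z=\theta(z)$, and $\oint_\zeta$ for $\oint d\zeta/2\pi i$ along a large circle, here with $|\zeta|>|z|$. The solution is
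\begin{align}
\tfrac{\sqrt3}2X(z)&=\gamma\cos(\theta_z+\pi/6)+\oint_\zeta e^{t\zeta}\,\frac{\sin(\theta_z-\theta_\zeta)}{\zeta-z},\\
\tfrac{\sqrt3}2Y(z)&=-\gamma\sin\theta_z+\oint_\zeta e^{t\zeta}\,\frac{\cos(\theta_z-\theta_\zeta-\pi/6)}{\zeta-z}.
\end{align}
The last equation in~(\ref{linear}) reads $\oint_zX=\oint_zY$, or
\begin{equation}
-\frac{\gamma}{2\sqrt3}+\oint_\zeta e^{t\zeta}\sin\theta_\zeta=-\frac\gamma{\sqrt3}-\oint_\zeta e^{t\zeta}\cos(\theta_\zeta+\pi/6).
\end{equation}
Therefore $\gamma=-h(t)$, with $h(t)=2\sqrt3\oint_\zeta e^{t\zeta}\cos(\theta_\zeta-\pi/6)$. Since $K(s,t)=\oint_ze^{-sz}X(z)$ and $\theta$ is odd,
\begin{equation}\label{double}
K(s,t)=\frac2{\sqrt3}\oint_z\oint_\zeta e^{t\zeta-sz}\,\frac{\sin(\theta_z-\theta_\zeta)}{\zeta-z}+\frac13h(s)h(t).
\end{equation}

To evaluate the integrals, introduce $u(s)=\oint_ze^{sz-i\theta_z}/(z^2+3)$. Using $\theta'=-1/[\sqrt3(z^2+3)]$ and integrating by parts, we find
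\begin{equation}\label{ode}
u''+3u=\oint_ze^{sz-i\theta_z}=-\frac{i\,u}{\sqrt3\,s},\qquad u(0)=0,\quad u'(0)=1 .
\end{equation}
This is the Coulomb wave equation. It identifies $u$ and $h$ with the functions in Eq.~(\ref{uh}). Multiplying the first term of Eq.~(\ref{double}) by $s-t$ and integrating by parts in both variables gives
\begin{equation}
-\frac23\oint_z\oint_\zeta e^{t\zeta-sz}\,\frac{(z+\zeta)\cos(\theta_z-\theta_\zeta)}{(z^2+3)(\zeta^2+3)}
=\frac23\,{\rm Re}\left[u(s)u'(t)-u'(s)u(t)\right],
\end{equation}
which establishes Eq.~(\ref{kernel}).

Finally, $K(0,0)=\frac23+\frac13=1$, so $\langle f\rangle=1$ by Eq.~(\ref{W}). Equation~(\ref{load}) gives $\langle f_d\rangle=1$, and the two diagonal directions are equivalent for $a=b$. The state is thus isotropic, and we arrive at Eq.~(\ref{main}).

\subsection{Small forces}

The kernel is entire, and hence so is $P(f)$. From Eq.~(\ref{ode}),
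\begin{equation}
u=s-\frac{i}{2\sqrt3}s^2-\frac{19}{36}s^3+\frac{73i}{432\sqrt3}s^4+\frac{425}{5184}s^5+\dots,
\end{equation}
which gives
\begin{align}
K(s,s)&=1-\frac s3-\frac{41}{108}s^2+\frac{187}{648}s^3+\frac{361}{2592}s^4+\dots,\\
K(s,s)K(t,t)-K(s,t)^2&=\frac{35}{54}(s-t)^2+\text{terms of degree}\geq4 .
\end{align}
The third and later terms of the Fredholm series start at order $f^9$. We obtain
\begin{equation}\label{small}
P(f)=\frac13+\frac{41}{54}f-\frac{47}{216}f^2-\frac{361}{648}f^3+O(f^4).
\end{equation}
The slope $41/54\approx0.759$ explains the empirical form $\frac13+\frac34f$ of Ref.~\cite{eerd}. As a marginal of a flat measure on a convex set, $P(f)$ is log-concave~\cite{prekopa}. The positive slope therefore implies a single peak at a nonzero force, as anticipated in Ref.~\cite{PRE}.

The first two coefficients can be checked without our overlap formula or kernel.

{\em The value at zero} -- A periodic lattice of $N$ grains has $3N$ forces and a phase space of dimension $D=N+O(1)$. Adding a constant to all forces preserves balance, so all forces exceed $\epsilon$ with probability $(1-\epsilon)^D$. The term linear in $\epsilon$ gives $P(0)=D/3N\to\frac13$. For nine grains this is the value $10/27$ that follows from Ref.~\cite{PRE}.

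{\em The slope} -- Consider networks of integer forces with mean $m$, and put $x=m+\frac12$. We apply the Euler--Maclaurin formula $\sum_{k\geq0}\varphi(k)=\int_{-1/2}^\infty\varphi+\frac1{24}\varphi'(-\frac12)+\dots$ to each of the three contacts per grain. The entropy per grain at large $x$ becomes
\begin{equation}\label{EM}
S=\ln x+{\rm const}+\frac{P'(0)}{8x^2}+\dots.
\end{equation}
These networks are square-triangle tilings with $3m^2+3m+1$ vertices per grain~\cite{puzzles}. In terms of an angle $\omega$ with $\cot\omega=2\sqrt3\,x$, this number is $1/(4\sin^2\omega)$, and Kalugin's entropy of the sixfold symmetric phase~\cite{kalugin} can be written as
\begin{equation}
S=\frac1{4\sin^2\omega}\left[\ln\frac{108}{\sin^26\omega}+2\sum_{k=-1}^1\cos\Big(2\omega+\frac{2\pi k}3\Big)\ln\Big|\tan\Big(\omega+\frac{\pi k}3\Big)\Big|\right].
\end{equation}
The bracket equals $2\sin^2\omega\,\ln(3/\omega^2)-6\omega^2+\frac{47}9\omega^4+\dots$, so
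\begin{equation}
S=\ln(6x)-\frac32+\frac{41}{432\,x^2}+\dots.
\end{equation}
Comparison with Eq.~(\ref{EM}) gives $P'(0)=41/54$, exactly as in Eq.~(\ref{small}).

\subsection{Large forces}

We extract the tail by matched asymptotics, in the manner of the steepest-descent analysis of the sine kernel~\cite{DIZ}. The derivative $-W'/W$ is the resolvent of $K$ at the point $(\ell,\ell)$. It equals $\sum_ke^{-\ell p_k}\xi_k$, where $\xi$ now solves Eq.~(\ref{linear}) with the source
\begin{equation}
e^{\ell p_i}+\int_0^\ell dt\,e^{tp_i}\sum_ke^{-tp_k}\xi_k=(Z-X+\gamma)(p_i),\qquad
Z(z)=e^{\ell z}\Big[1+\sum_k\frac{e^{-\ell p_k}\xi_k}{z-p_k}\Big].
\end{equation}
Put $Y=V+\gamma$. Then $[X]=[Z]=Y+Z-X$ on $\Gamma_p$, and $[Y]=X$ on $\Gamma_\mu$. Continue $Y$ from the outside through $\Gamma_\mu$ up to $\Gamma_p$, and let $U=X-Y$. The values to the right $(+)$ and left $(-)$ of $\Gamma_p$ are related by
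\begin{equation}
U_+=Z_-,\qquad Y_+=-U_-,\qquad Z_+=-Y_-+2(Z_--U_-).
\end{equation}
At infinity $Y$ is bounded and $U=O(z^{-2})$.

The first two relations glue $Z$, $U$ and $-Y$ into one function $y(\theta)$, with $z=\sqrt3\cot3\theta$. They occupy the strips of width $\pi/3$ centered at $\theta=0$, $-\pi/3$ and $-2\pi/3$, respectively. The third relation becomes
\begin{equation}\label{rec}
y(\theta)-y(\theta-\pi)=2\left[y(\theta-\pi/3)-y(\theta-2\pi/3)\right],\qquad{\rm Re}\,\theta=\pi/6 .
\end{equation}
In addition, $y\simeq e^{\ell z}$ as $\theta\to0$, and $y$ has a double zero at $-\pi/3$. For large $\ell$ the solution is
\begin{equation}\label{outer}
y\simeq\tfrac43\sin^2(\theta+\pi/3)\,\exp\!\big(\ell\cot\theta/\sqrt3\big).
\end{equation}
This function is $\pi$-periodic. The right-hand side of Eq.~(\ref{rec}) is exponentially smaller than $y(\theta)$, because ${\rm Re}\cot\theta$ is positive, negative and zero on the lines ${\rm Re}\,\theta=\pi/6$, $-\pi/6$ and $-\pi/2$.

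This separation fails near the end points $\pm i\sqrt3$. There, Eq.~(\ref{rec}) is solved exactly by the Meijer function $G^{3,0}_{0,3}(0,\frac16,-\frac16\,|\,\rho)$ with $\rho\propto\ell^3(z\mp i\sqrt3)$, since that function is a combination of $\rho^0$ and $\rho^{\pm1/6}$ with entire coefficients. Local solutions of this kind are known from Ref.~\cite{BGS}. The large-$\rho$ form $\rho^{-1/3}\exp(-3\rho^{1/3})$ matches both factors of Eq.~(\ref{outer}), with a relative error of order $1/\ell$.

At large $z$ we have $\cot\theta/\sqrt3=z+8/(9z)+\dots$, and the prefactor in Eq.~(\ref{outer}) is $1+2/(3z)+\dots$. The $1/z$ term of $e^{-\ell z}Z$ then gives $-W'/W=\frac89\ell+\frac23+O(1/\ell)$. By log-concavity, $\ln P$ and $\ln W$ differ only by $O(\ln f)$, so
\begin{equation}\label{tail}
\ln P(f)=-\frac49f^2-\frac23f+O(\ln f).
\end{equation}
At $f=15$ the two explicit terms give about $10^{-48}$, before the power-law prefactor is included. The umbrella sampling of Ref.~\cite{eerd} reports about $10^{-45}$ at this force.

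\section{Discussion}

We have extended the exact force distributions of Ref.~\cite{PRE} from nine grains to strips of any width and to the infinite triangular lattice. One expression now describes the finite value at zero force, the peak and the tail. The tail is Gaussian, as found in Refs.~\cite{eerd,tighe08}, and Eq.~(\ref{tail}) supplies its coefficient. The linear term in that equation is one reason why data at moderate forces look intermediate between exponential and Gaussian~\cite{PRE}.

Equation~(\ref{main}) has the same structure as the Gaudin--Mehta formula for the level spacings of random matrices~\cite{mehta}, although the present particles are not free fermions. For interacting Bethe-ansatz models, determinant formulas for gap probabilities usually contain auxiliary quantum fields~\cite{KBI}. None are needed here, because the overlap in the Appendix is a single determinant even when no Bethe equation holds.

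A mathematically rigorous version of Eq.~(\ref{main}) would require proofs of assumptions {\em (i)} and {\em (ii)}, and of the equivalence of wide strips and large periodic packings. Equation~(\ref{tail}) would in addition require error bounds for the matching. The two checks in Sec.~\ref{sec.infinite} test the whole chain of steps leading to the kernel, but do not replace such proofs.

{\em Outlook} -- Equation~(\ref{strip}) holds for any $a$, $\Lambda$ and $g$, and so includes sheared states. For these we expect the two arcs to have different end points, so that the kernel follows from linear integral equations. It should then be possible to follow the disappearance of the peak under shear. The method relies on the special geometry of the triangular lattice, and we do not expect it to extend to disordered or frictional packings. For approximate theories of those systems, Eqs.~(\ref{small}) and~(\ref{tail}) provide benchmarks without adjustable parameters.

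\appendix
\section{The overlap determinant}

In this appendix we prove Eq.~(\ref{Mdet}). The argument was suggested by the Cauchy identities for Demazure characters~\cite{lascoux}, but does not use them.

Let $\mu$ and $\mu'$ be arbitrary sets of $c$ numbers, and $p$ and $p'$ arbitrary sets of $n$ numbers. For words with $c$ letters $R$, define $A_w$ with $\mu$ and $B_w$ with $\mu'$ as in Eq.~(\ref{AB}). Powers of $g$ affect only the normalization, so we set $g=1$. We first compute
\begin{equation}
I(\lambda)=\sum_w\int_{0<x_1<\dots<x_n<\lambda}[B_w(-\partial)\Phi]\,[A_w(\partial)\Psi]\,d^nx,
\end{equation}
with $\Psi=\det[e^{p_ix_m}]$ and $\Phi=\det[e^{-p'_ix_m}]$.

{\em The sum over words} -- Put $\Pi(y)=\prod_m(z_m-y)$. The Cauchy--Binet formula and a telescoping sum give
\begin{equation}\label{bez}
{\cal B}(z)\equiv\sum_wA_w(z)B_w(z)
=\det_{j,k}\Big[\sum_r\prod_{m>r}(z_m-\mu_j)\prod_{m<r}(z_m-\mu'_k)\Big]
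=\det_{j,k}\Big[\frac{\Pi(\mu'_k)-\Pi(\mu_j)}{\mu_j-\mu'_k}\Big].
\end{equation}
In particular, ${\cal B}$ is symmetric in $z_1,\dots,z_n$.

{\em Moving the derivatives} -- Let $\Phi$ and $\Psi$ be any smooth antisymmetric functions, with $\Psi=0$ whenever some $x_m$ is sufficiently negative. We claim that
\begin{equation}\label{lemma}
\sum_w\int_{x_1<\dots<x_n<\lambda}[B_w(-\partial)\Phi]\,[A_w(\partial)\Psi]
=\int_{x_1<\dots<x_n<\lambda}\Phi\;{\cal B}(\partial)\Psi .
\end{equation}
This is trivial for $n=1$, and we proceed by induction. Both sides vanish for $\lambda\to-\infty$, so it suffices to compare their derivatives with respect to $\lambda$. This amounts to setting $x_n=\lambda$. On each side we split the sum over words according to the last letter.

For $w=vL$ we have $B_w=B_v$ and $A_w=A_v\prod_j(z_n-\mu_j)$. The induction hypothesis, applied to $\Phi$ and $\prod_j(\partial_n-\mu_j)\Psi$, shows that these parts agree.

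For $w=vR$, expansion along the last column gives
\begin{equation}
A_{vR}=\sum_j(-1)^{c+j}A_v^{(j)}\prod_{j'\neq j}(z_n-\mu_{j'}),\qquad
B_{vR}=\sum_k(-1)^{c+k}B_v^{(k)}\prod_{m<n}(z_m-\mu'_k),
\end{equation}
where a superscript indicates the omitted root. Applying the induction hypothesis for each $j$ and $k$ turns the left-hand side into
\begin{equation}
\sum_k(-1)^{c+k}\int\Big[\prod_{m<n}(-\partial_m-\mu'_k)\Phi\Big]\,\Theta_k,\qquad
\Theta_k=\sum_vB_v^{(k)}(\partial)\,A_{vR}(\partial)\,\Psi .
\end{equation}
The operator in $\Theta_k$ is symmetric in the first $n-1$ variables, by Eq.~(\ref{bez}). It is also symmetric in the last two, because $B_v^{(k)}$ contains neither of them and $vR$ does not end in $RL$. Thus $\Theta_k$ is totally antisymmetric, and vanishes when any $x_m$ equals $x_n=\lambda$. The integrand is symmetric in $x_1,\dots,x_{n-1}$, so we may extend the integral to $(-\infty,\lambda]^{n-1}$ and divide by $(n-1)!$. Integrating by parts once in each variable then produces no boundary terms. The result is $\int\Phi\sum_vB_{vR}(\partial)A_{vR}(\partial)\Psi$, which proves Eq.~(\ref{lemma}).

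{\em The lower end point} -- We apply Eq.~(\ref{lemma}) to the exponential determinants, after multiplying $\Psi$ by $\prod_m\vartheta(x_m)$. Here $\vartheta$ is a smooth step that rises from $0$ to $1$ on $[0,\epsilon]$. The left-hand side tends to $I(\lambda)$ as $\epsilon\to0$. To see this, suppose that $x_1,\dots,x_k$ lie in $[0,\epsilon]$. By antisymmetry, $\Psi$ vanishes to order $k(k-1)/2$ in these variables. The operator $A_w$ has degree at most $m-1$ in $\partial_m$, and so contains at most $k(k-1)/2$ derivatives with respect to them. The integrand therefore stays bounded, while the volume of this region tends to zero.

On the right-hand side, any term of ${\cal B}$ of the product form $\prod_mq(z_m)$, with $q$ a polynomial, contributes
\begin{equation}\label{free}
\det_{i,k}\Big[\int_{-\infty}^\lambda e^{-p'_kx}\,q(\partial)\big(\vartheta\,e^{p_ix}\big)dx\Big]
\ \longrightarrow\ e^{-\lambda\sum p'_k}\det_{i,k}\Big[\frac{e^{\lambda p_i}q(p_i)-e^{\lambda p'_k}q(p'_k)}{p_i-p'_k}\Big].
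\end{equation}

{\em A single determinant} -- For any function $\varphi$ and two sets $y$, $y'$ of equal size $d$,
\begin{equation}\label{loewner}
\prod_{i,k}(y_i-y'_k)\;\det_{i,k}\Big[\frac{\varphi(y_i)-\varphi(y'_k)}{y_i-y'_k}\Big]
=\pm\det\big[\,z^m|_{m<d}\ ;\ \varphi(z)z^m|_{m<d}\,\big]_{z\in y\cup y'} .
\end{equation}
This standard identity follows by expanding both sides in the values of $\varphi$ and using Cauchy's determinant. Applied to Eq.~(\ref{bez}), followed by a Laplace expansion, it gives
\begin{equation}
{\cal B}(z)\prod_{j,k}(\mu_j-\mu'_k)=\pm\sum_{\Sigma}\varepsilon_\Sigma\,\Delta(\Sigma^c)\,\Delta(\Sigma)\prod_mq_\Sigma(z_m).
\end{equation}
Here $\Sigma$ runs over the $c$-element subsets of $\mu\cup\mu'$, $\varepsilon_\Sigma$ is the Laplace sign, $\Delta$ is the Vandermonde determinant, and $q_\Sigma(z)=\prod_{y\in\Sigma}(z-y)$. Applied to Eq.~(\ref{free}), the identity turns each product into
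\begin{equation}
\pm e^{\lambda\sum p_i}\,D_\Sigma\Big/\prod_{i,k}(p_i-p'_k),\qquad
D_\Sigma=\det\big[\,e^{-\lambda z}z^m|_{m<n}\ ;\ q_\Sigma z^m|_{m<n}\,\big]_{z\in p\cup p'} .
\end{equation}
Now consider the determinant of size $2n+2c$
\begin{equation}
\det\begin{pmatrix}
e^{-\lambda z}z^m|_{m<n}&z^m|_{m<n+c}&0\\[2pt]
0&y^m|_{m<n+c}&y^m|_{m<c}
\end{pmatrix},
\end{equation}
with upper rows $z\in p\cup p'$ and lower rows $y\in\mu\cup\mu'$. We evaluate it in two ways.

First, expand along the last $c$ columns. In the minor that retains the lower rows $\Sigma$, use the basis $\{z^m\}_{m<c}\cup\{q_\Sigma z^m\}_{m<n}$ for the middle columns. This minor is block triangular, and we obtain $\pm\sum_\Sigma\varepsilon_\Sigma\Delta(\Sigma^c)\Delta(\Sigma)D_\Sigma$, which is the sum we need.

Second, use the basis $\{z^m\}_{m<2c}\cup\{Q_\mu Q_{\mu'}z^m\}_{m<n-c}$, and subtract the last $c$ columns from the middle columns with $m<c$. The matrix is again block triangular, and the lower rows give $\Delta(\mu\cup\mu')$. Equating the two evaluations,
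\begin{equation}\label{overlap}
I(\lambda)=\pm\frac{\Delta(\mu)\Delta(\mu')\,e^{\lambda\sum p_i}}{\prod_{i,k}(p_i-p'_k)}\,
\det\Big[\,e^{-\lambda z}z^m|_{m<n}\ ;\ z^m|_{m<c}\ ;\ Q_\mu Q_{\mu'}z^m|_{m<n-c}\Big]_{z\in p\cup p'} .
\end{equation}

{\em Specialization to $M$} -- Take $c=a+1$ and $\mu=\mu'=\{\mu_1,\dots,\mu_a,\nu\}$, and let $\nu\to\infty$. The leading power $\nu^{n-1}$ occurs in $A_w$ only if $w$ begins with $R$. Up to a fixed sign, its coefficient is the amplitude of the word in which that letter is replaced by $L$. The same holds for $B_w$ and the last letter. The coefficient of $\nu^{2n-2}$ in $I$ is therefore the sum over $A_{LvR}$ and $B_{RvL}$ that defines $M$ in Eq.~(\ref{M}). Extracting this power from Eq.~(\ref{overlap}) and letting $p'\to p$ gives Eq.~(\ref{Mdet}).

\end{document}
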